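\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\sg}{sign}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\title{Toric genera of homogeneous spaces and the Poincar\'e--Hopf formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group and $H$ a closed connected
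subgroup containing a maximal torus $T$. Buchstaber and Terzi\'c
expressed the universal toric genus of any invariant almost complex
structure on $G/H$ as a sum over $W_G/W_H$, starting from the
localization formula in complex cobordism. We give a short direct proof
which uses no localization theorem. An explicit linear map makes the
tangent bundle of $G/H$ a direct summand of a representation of $T$
without zero weights. The formula then follows in one line from the
Whitney and Poincar\'e--Hopf formulas for the Euler class. The same line
computes the whole Gysin homomorphism and the Chern numbers, and a small
modification covers all equivariant stable complex structures.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous space $G/H$ of a compact connected Lie group, with $H$
connected and of maximal rank, carries an action of a maximal torus $T$
with finitely many fixed points. Borel and Hirzebruch~\cite{BH}
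described its invariant almost complex structures by means of roots.
The main theorem of Buchstaber and Terzi\'c~\cite[Theorem~4]{BT}
computes the universal toric genus of such a structure from its roots
and the Weyl group. The cobordism class and the Chern numbers of $G/H$
can be read off from this theorem. Our aim is to give a simpler proof
of it.

The proof in~\cite{BT} finds the fixed points and their weights, which
is elementary, and substitutes them into the localization formula of
Krichever~\cite{Kr} and Buchstaber, Panov and Ray~\cite{BPR}. The
difficulty lies in that formula, and several ways to it are known. The
proof in~\cite[Theorem~9.4.1]{BP} embeds the manifold equivariantly in
a representation, passes to the normal complex structure, and applies
Quillen's clean intersection formula~\cite{Q} to an excess bundle over
the fixed set. Another way is through the theorem that the complement
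of the fixed set has torsion equivariant cohomology, proved by
induction over an invariant cover or cell structure;
see~\cite{tD},~\cite{AB} and, recently,~\cite[Section~8]{CN}.
Tu~\cite{Tu} applied the resulting cohomological formula to $G/H$. For
finitely many fixed points there is also a short algebraic
argument~\cite[Chapter~5]{AF}, but it requires information on the
cohomology of the manifold in advance.

The work closest to ours is that of Bressler and Evens~\cite{BE} on
bundles with fiber $G/T$; see also Nakagawa and
Naruse~\cite[Section~2]{NN}. They use the Becker--Gottlieb transfer and
the formula of Brumfiel and Madsen~\cite{BM} to evaluate the Gysin
homomorphism on multiples of the Euler class $e(\tau)$ of the fibers,
and then remove the factor $e(\tau)$. We borrow this plan, which in
ordinary cohomology goes back to~\cite[\S 20]{BH}.

Our contribution is an elementary reason why the factor can be removed,
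for every $H$ and every invariant structure. Regard the tangent space
at $p\in G/H$ as a subspace of the Lie algebra of $G$, with orthogonal
projector $\Pi_p$. For a nonzero tangent vector $v$, the tensor
$v\otimes\Pi_p$ is never fixed by $T$. Hence the tangent bundle $\tau$
is a summand of a representation $V$ without zero weights, and
$e(\tau)$ divides the nonzero scalar $e(V)$. After multiplication by
this scalar, every class is a multiple of $e(\tau)$, and such multiples
are integrated by looking at the zeros of a vector field. To our
knowledge this argument has not appeared before.

Thus the proof needs no embedding of the manifold, no excess
intersection formula, no study of the complement of the fixed set, no
transfer, and nothing about the cohomology of $G/H$. It uses only the
first properties of Euler classes and Gysin maps, recalled in
Section~\ref{genus}, and of maximal tori. It consists of
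Lemmas~\ref{fixed} and~\ref{hopf}, which are classical and are proved
for completeness, Proposition~\ref{summand}, and the
computation~\eqref{line}. The rest of the paper gives consequences,
extends the argument to the general localization formula with signs,
and treats two examples.

\section{Universal toric genus}\label{genus}

\subsection{General setting.}
Let $T=T^k$ act smoothly on a closed manifold $M^{2n}$, preserving an
almost complex structure on the tangent bundle $\tau$. Let
$E_q=(S^{2q+1})^k$ with the standard free action of $T$, and put
\[
U_T^*(M)=\varprojlim_q U^*(E_q\times_T M),
\]
where $U^*$ is complex cobordism. We write $b|_p\in U_T^*(pt)$ for the
restriction of $b\in U_T^*(M)$ to a fixed point $p$. The bundles
$E_q\times_T M\to E_q/T$ have complex tangent bundles along the fibers,
and so define a Gysin homomorphism
$\pi_!\colon U_T^*(M)\to U_T^{*-2n}(pt)$. The {\it universal toric
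genus} is
\[
\Phi(M)=\pi_!(1),
\]
see~\cite[Section~2]{BPR}. Its value for $q=0$ is the cobordism class
$[M]$.

A complex $T$-vector bundle $\xi$ over $M$ has an Euler class
$e(\xi)\in U_T^*(M)$, the restriction of its Thom class to the zero
section. We use three standard facts, see~\cite[\S\S 1--2]{Q}.
\begin{itemize}
\item[(a)] Euler classes are natural, and
$e(\xi\oplus\eta)=e(\xi)e(\eta)$.
\item[(b)] Gysin maps are compatible with composition, and
$f_!(f^*a\cdot b)=a\cdot f_!(b)$.
\item[(c)] Let $s$ be an equivariant section of $\xi$ transversal to the
zero section, with zero set $i\colon Z\to M$. Then $e(\xi)=i_!(1)$,
where the normal bundle of $Z$ is identified with $\xi|_Z$ by the
derivative of $s$.
\end{itemize}
These are the usual non-equivariant statements applied to the closed
manifolds $E_q\times_T M$. In (c), the section $s$ induces a transversal
section of $E_q\times_T\xi$ with zero set $E_q\times_T Z$.

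\subsection{Formal group law.}
Identify the Lie algebra $\ft$ of $T$ with $\R^k$ in the standard way.
For $\Lambda\in\Z^k$, let $\C_\Lambda$ be the representation on which
$\exp\bx$ acts by $e^{2\pi i\langle\Lambda,\bx\rangle}$. Let
$\bu=(u_1,\ldots,u_k)$ be the Euler classes of the coordinate
characters. Then $U_T^*(pt)=\Omega_U^*[[u_1,\ldots,u_k]]$. This is an
integral domain, since $\Omega_U^*$ is a polynomial ring over $\Z$, and
all quotients below are taken in its field of fractions. The class
\[
[\Lambda](\bu)=e(\C_\Lambda)
=\langle\Lambda,\bu\rangle+\text{terms of higher order in }\bu
\]
is the combination of $u_1,\ldots,u_k$ with coefficients $\Lambda$,
formed in the formal group law of complex cobordism. It is nonzero for
$\Lambda\neq0$. By (a), for a complex representation $V$ of $T$,
\begin{equation}\label{nonzero}
V^T=0\quad\Longrightarrow\quad e(V)\neq0 .
\end{equation}

\section{Torus action on homogeneous spaces}

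Let $G$ be a compact connected Lie group, $H$ a closed connected
subgroup containing a maximal torus $T$ of $G$, and $J$ a $G$-invariant
almost complex structure on $M^{2n}=G/H$. The torus acts by left
translations. Its weights $\Lambda_1,\ldots,\Lambda_n$ on
$(\tau_{eH},J)$ are called the {\it roots of $J$}. Since
$\tau_{eH}=\fg/\fh$, they are, up to sign, the roots of $G$
complementary to those of $H$. In particular they are nonzero. We use
that the maximal tori of a compact connected group are conjugate, that
$\ft$ is maximal abelian in $\fg$, and that $\fg^T=\ft$.

\subsection{The fixed points and their weights.}

\begin{lem}\label{fixed}
The fixed points of $T$ on $G/H$ are the points $\rw H$, one for each
$\rw\in W_G/W_H$. The weights at $\rw H$ are
$\rw(\Lambda_1),\ldots,\rw(\Lambda_n)$.
\end{lem}

\begin{proof}
The point $gH$ is fixed if and only if $g^{-1}Tg\subset H$. By conjugacy
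of maximal tori in $H$, this means that $gh\in N_G(T)$ for some
$h\in H$. So $M^T=N_G(T)/N_H(T)=W_G/W_H$. If $g\in N_G(T)$ represents
$\rw$, then $g\colon\tau_{eH}\to\tau_{gH}$ is complex linear, and
$t(gv)=g(g^{-1}tg)v$ shows that it takes vectors of weight $\Lambda$ to
vectors of weight $\rw(\Lambda)$.
\end{proof}

The next lemma is the Poincar\'e--Hopf formula in our setting.

\begin{lem}\label{hopf}
For every $b\in U_T^*(M)$ we have
$\pi_!\big(e(\tau)\,b\big)=\sum_{p\in M^T}b|_p$.
\end{lem}

\begin{proof}
Choose $X\in\ft$ with $\exp(\R X)$ dense in $T$, so that
$\langle\Lambda,X\rangle\neq0$ for all nonzero $\Lambda\in\Z^k$. The
vector field $s$ generated by $X$ is a $T$-equivariant section of $\tau$
with zero set $M^T$. Its derivative at $p\in M^T$ is the action of $X$
on $\tau_p$, which multiplies a vector of weight $\Lambda$ by
$2\pi i\langle\Lambda,X\rangle$. This is a complex linear isomorphism.
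By (c), $e(\tau)=\sum_p (i_p)_!(1)$, where the normal space of the
inclusion $i_p$ of $p$ has the complex structure $J$. By (b),
$(i_p)_!(1)\,b=(i_p)_!(b|_p)$ and $\pi_!(i_p)_!=\mathrm{id}$.
\end{proof}

\subsection{The tangent bundle.}

\begin{prop}\label{summand}
There are a complex representation $V$ of $T$ with $V^T=0$ and a complex
$T$-vector bundle $\nu$ such that $\tau\oplus\nu\cong M\times V$ as
complex $T$-vector bundles.
\end{prop}

\begin{proof}
Fix an $\Ad$-invariant inner product on $\fg$. For $p=gH$, let
$\fh_p=\Ad_g\fh$ be the isotropy algebra, $\fm_p$ its orthogonal
complement, and $\Pi_p\in\End\fg$ the orthogonal projector onto
$\fm_p$. Then $[\fh_p,\fm_p]\subset\fm_p$, and the action of $\fg$ on
$M$ identifies $\fm_p$ with $\tau_p$, equivariantly and smoothly in $p$.

We claim that for $0\neq v\in\fm_p$ the vector $v\otimes\Pi_p$ of the
real representation $E=\fg\otimes\End\fg$ is not fixed by $T$. Suppose
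it is. Taking the trace in the second factor shows that $v$ is fixed,
and then so is $\Pi_p$. Thus $v\in\ft$, and $\ad v$ commutes with
$\Pi_p$. For $y\in\fh_p$ we get
\[
[v,y]=\Pi_p[v,y]=[v,\Pi_p\,y]=0 .
\]
But $\fh_p$ contains the maximal abelian subalgebra $\Ad_g\ft$, so
$v\in\fh_p\cap\fm_p=0$, a contradiction.

Hence $\varphi(v)=v\otimes\Pi_p \bmod E^T$ defines an equivariant map
$\varphi\colon\tau\to E/E^T$, real linear and injective on each fiber.
Put $V=(E/E^T)\otimes\C$; then $V^T=0$ by complete reducibility. The map
$v\mapsto\varphi(v)-i\varphi(Jv)$ is complex linear and injective on
each fiber, so it embeds $\tau$ equivariantly in $M\times V$. Take for
$\nu$ the orthogonal complement with respect to an invariant Hermitian
product on $V$.
\end{proof}

\section{The cobordism classes of homogeneous spaces}

We can now prove~\cite[Theorem~4]{BT}, which is formula~\eqref{main}
below.

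\begin{thm}\label{mainthm}
Let $G$ be a compact connected Lie group, $H$ a closed connected
subgroup of maximal rank, and $J$ an invariant almost complex structure
on $G/H$ with roots $\Lambda_1,\ldots,\Lambda_n$. Then
\begin{equation}\label{main}
\Phi(G/H,J)=\sum_{\rw\in W_G/W_H}\ \prod_{j=1}^n
\frac{1}{[\rw(\Lambda_j)](\bu)} .
\end{equation}
More generally, for every $a\in U_T^*(G/H)$,
\begin{equation}\label{gysin}
\pi_!(a)=\sum_{\rw\in W_G/W_H}
\frac{a|_{\rw H}}{\prod_{j=1}^n[\rw(\Lambda_j)](\bu)} .
\end{equation}
\end{thm}

\begin{proof}
By Proposition~\ref{summand} and (a), $\pi^*e(V)=e(\tau)e(\nu)$, and
$e(V)=e(\tau_p)e(\nu_p)$ at each fixed point. Using (b) and
Lemma~\ref{hopf},
\begin{equation}\label{line}
e(V)\,\pi_!(a)=\pi_!\big(e(\tau)e(\nu)a\big)
=\sum_{p\in M^T}e(\nu_p)\,a|_p
=e(V)\sum_{p\in M^T}\frac{a|_p}{e(\tau_p)} .
\end{equation}
Cancel $e(V)$, which is nonzero by~\eqref{nonzero}, and insert the fixed
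points and weights from Lemma~\ref{fixed}. This gives~\eqref{gysin},
and $a=1$ gives~\eqref{main}.
\end{proof}

We also recover Corollaries~1 and~2 of~\cite{BT}. The Chern--Dold
character~\cite{Bu} is the natural ring homomorphism
$ch_U\colon U^*(\,\cdot\,)\to H^*(\,\cdot\,;\Omega_U^*\otimes\Q)$ which
is the inclusion on coefficients. It sends the cobordism Euler class of
a line bundle with first Chern class $x$ to $x/f(x)$, for a universal
series $f(x)=1+a_1x+a_2x^2+\cdots$.

\begin{cor}\label{class}
We have
\[
ch_U\Phi(G/H,J)=\sum_{\rw\in W_G/W_H}\ \prod_{j=1}^n
\frac{f(\langle\rw(\Lambda_j),\bx\rangle)}
{\langle\rw(\Lambda_j),\bx\rangle},
\]
and the cobordism class $[G/H,J]$ is the coefficient of $t^n$ in
\[
\sum_{\rw\in W_G/W_H}\ \prod_{j=1}^n
\frac{f(t\langle\rw(\Lambda_j),\bx\rangle)}
{\langle\rw(\Lambda_j),\bx\rangle}.
\]
\end{cor}

\begin{proof}
Clear denominators in~\eqref{main} and apply $ch_U$, which sends
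$[\Lambda](\bu)$ to
$\langle\Lambda,\bx\rangle/f(\langle\Lambda,\bx\rangle)$. This gives
the first formula. Its left side is a power series in $\bx$ with
constant term $[G/H,J]$. Now replace $\bx$ by $t\bx$ and multiply by
$t^n$.
\end{proof}

\section{Characteristic numbers of homogeneous spaces}

For a symmetric polynomial $S$ in $n$ variables with integer
coefficients, let $S(\tau)$ be its value on the Chern roots of $\tau$.
The following statement contains~\cite[Theorem~6]{BT}.

\begin{cor}
If $S$ is homogeneous of degree $d\leqslant n$, then
\[
\sum_{\rw\in W_G/W_H}
\frac{S\big(\langle\rw(\Lambda_1),\bx\rangle,\ldots,
\langle\rw(\Lambda_n),\bx\rangle\big)}
{\langle\rw(\Lambda_1),\bx\rangle\cdots\langle\rw(\Lambda_n),\bx\rangle}
\]
is zero for $d<n$, and is the characteristic number $S(\tau)[G/H]$ for
$d=n$.
\end{cor}

\begin{proof}
Properties (a)--(c) and~\eqref{nonzero} hold in integral cohomology,
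with $e(\C_\Lambda)=\langle\Lambda,\bx\rangle$. Hence so
does~\eqref{gysin}. Apply it to the equivariant class $a=S(\tau)$. The
class $\pi_!(a)\in H^{2(d-n)}(BT;\Z)$ vanishes for $d<n$. For $d=n$ it
is an integer, and restriction to a point of $BT$ shows that it equals
$S(\tau)[G/H]$.
\end{proof}

\section{On equivariant stable complex structures}

For structures that are invariant only under $T$, the paper~\cite{BT}
uses the localization formula with signs from~\cite{BPR}. Our argument
proves this formula too. Nothing in this section is needed for
Theorem~\ref{mainthm}.

Let $M^{2n}$ be any closed $T$-manifold with finitely many fixed points.
Let $c_\tau\colon\tau\oplus\R^{2r}\to\xi$ be an equivariant real
isomorphism onto a complex $T$-bundle, with $T$ acting trivially on
$\R^{2r}$, and orient $M$ by $c_\tau$. A fixed point $p$ is isolated, so
$\tau_p^T=0$. Therefore $c_\tau$ maps $\R^{2r}$ onto $\xi_p^T$, and maps
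$\tau_p$ onto the sum $\xi'_p$ of the other weight spaces, whose weights
we denote by $\Lambda_1(p),\ldots,\Lambda_n(p)$. These two maps both
preserve or both reverse orientation, and $\sg(p)$ is $+1$ or $-1$
accordingly.

\begin{thm}
Under these assumptions,
\[
\Phi(M,c_\tau)=\sum_{p\in M^T}\sg(p)\prod_{j=1}^n
\frac1{[\Lambda_j(p)](\bu)} .
\]
\end{thm}

\begin{proof}
The Thom class of $\xi$ desuspends to a Thom class $t_\tau$ of $\tau$.
It defines $\pi_!$ and $e(\tau)$, and (b), (c) hold for bundles oriented
by Thom classes. Over a fixed point, $t_\tau$ is $\sg(p)$ times the Thom
class of $\xi'_p$, so
\[
e(\tau)|_p=\sg(p)\prod_{j=1}^n[\Lambda_j(p)](\bu).
\]
The derivative at $p$ of the vector field in Lemma~\ref{hopf} is an
equivariant complex automorphism of $\xi'_p$, so it preserves this Thom
class. Hence Lemma~\ref{hopf} holds with the same proof.

By the Mostow--Palais theorem~\cite[Chapter~VI]{Br}, $M$ has a smooth
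equivariant embedding in a real representation $L_0$. Identify $M$ with
$M\times\{1\}\subset L=L_0\oplus\R$ and put $E=L\otimes L$. Suppose that
$v\otimes p\in E^T$ for some $p\in M$ and $0\neq v\in\tau_p$. Taking the
last coordinate in the second factor shows that $v$ is fixed. Then $p$
is fixed too, which contradicts $\tau_p^T=0$.

So $v\mapsto v\otimes p \bmod E^T$ maps $\tau$ equivariantly to
$V=(E/E^T)\otimes\C$, and only the zero section goes to $0$. By the Thom
isomorphism, the Thom class of $V$ pulls back to $b\,t_\tau$ for a
unique $b\in U_T^*(M)$. On the zero section this reads
$\pi^*e(V)=e(\tau)\,b$. Now repeat~\eqref{line} with $a=1$ and with $b$
in place of $e(\nu)$.
\end{proof}

\section{Some examples}

\subsection{Flag manifolds $U(m)/T^m$.}
For the standard complex structure, Proposition~\ref{summand} is
immediate. Here $\tau=U(m)\times_T\fn$, where $\fn$ is the space of
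strictly upper triangular matrices. Let $V$ be the space of all complex
$m\times m$ matrices modulo the diagonal ones. The map
$[g,A]\mapsto gAg^{-1}$ embeds $\tau$ in $M\times V$, because a nonzero
nilpotent matrix is not diagonal. If $\epsilon_1,\ldots,\epsilon_m$ is
the standard basis of $\Z^m$, then~\eqref{line} becomes
\[
\Phi(U(m)/T^m)\prod_{i\neq j}[\epsilon_i-\epsilon_j](\bu)
=\sum_{\sigma\in S_m}\ \prod_{i>j}
[\epsilon_{\sigma(i)}-\epsilon_{\sigma(j)}](\bu).
\]

\begin{rem}
This shortcut can fail for non-integrable structures. For the structure
on $U(3)/T^3$ with roots $\epsilon_1-\epsilon_2$,
$\epsilon_2-\epsilon_3$, $\epsilon_3-\epsilon_1$, the space that
replaces $\fn$ contains a cyclic permutation matrix, which is unitarily
diagonalizable. The factor $\Pi_p$ in Proposition~\ref{summand} removes
this obstacle.
\end{rem}

\subsection{Sphere $S^6$.}
For $S^6=G_2/SU(3)$ the roots of $J$ are $x_1,x_2,x_3$ with
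$x_1+x_2+x_3=0$, and the weights at the second fixed point are their
negatives. Since $\sum_i x_i^3=3x_1x_2x_3$ and
$\sum_{i\neq j}x_i^2x_j=-3x_1x_2x_3$, Corollary~\ref{class} gives
\[
[S^6,J]=2(a_1^3-3a_1a_2+3a_3),
\]
in agreement with~\cite{BT}.

\end{document}
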